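\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fK}{\mathfrak K}
\newcommand{\bKH}{\mathbf{KH}}
\newcommand{\fin}{\mathcal{F}in}
\newcommand{\vcyc}{\mathcal{V}cyc}
\newcommand{\org}{\mathrm{Or}G}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hofi}{\mathrm{hofiber}}
\newcommand{\hotimes}{\mathbin{\hat{\otimes}}}
\newcommand{\weq}{\overset\sim\longrightarrow}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{nota}[equation]{Notation}

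\begin{document}

\title[Bott periodicity and assembly]{Bott periodicity and assembly
maps with Schatten coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group and $\cL^p$, $p>0$, a Schatten ideal. A theorem of
Yu, in the form given to it by Corti\~nas and Tartaglia, states that
the assembly map
\[
H_*^G(\cE(G,\fin),KH(\cL^p))\to KH_*(\cL^p[G])
\]
is rationally injective. We give a simpler proof. The kernel of this
map is stable under Bott periodicity, and this allows us to detect it
in ordinary cyclic homology, where injectivity of assembly is
elementary. No periodic or topological cyclic homology is computed,
and the only value of a Chern character that we need is the trace of
an idempotent.
\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$ and a family $\cF$ of subgroups, such as the family
$\fin$ of finite subgroups or the family $\vcyc$ of virtually cyclic
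ones. A \emph{$(G,\cF)$-complex} is a $G$-simplicial set with all
stabilizers in $\cF$. The classifying space $\cE(G,\cF)$ is a
$(G,\cF)$-complex whose $H$-fixed points are contractible for each
$H\in\cF$. Following Davis and L\"uck \cite{dl}, a functor $E$ from
the orbit category $\org$ to spectra determines a homology theory
$H^G_*(-,E)$ of $G$-simplicial sets. Its \emph{assembly map} is the
homomorphism
\[
H_*^G(\cE(G,\cF),E)\to H^G_*(pt,E)=\pi_*E(G/G)
\]
induced by the projection to a point.

We are concerned with Weibel's homotopy $K$-theory $KH$, with
coefficients in the ideal $\cL^p$ of operators on $\ell^2=\ell^2(\N)$
having $p$-summable singular values. Our purpose is to give a simple
proof of the following result.

\begin{thm}[\cite{cortar}]\label{intro:thm}
For every group $G$ and every $p>0$, the assembly map
\[
H_*^G(\cE(G,\fin),KH(\cL^p))\otimes\Q\to KH_*(\cL^p[G])\otimes\Q
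\]
is injective.
\end{thm}

This is an equivalent form of an earlier theorem of Yu about the ring
$\cS=\bigcup_{p>0}\cL^p$.

\begin{cor}[\cite{yu}]\label{intro:cor}
For every group $G$, the assembly map
\[
H_*^G(\cE(G,\vcyc),K(\cS))\otimes\Q\to K_*(\cS[G])\otimes\Q
\]
is injective.
\end{cor}

Yu's argument rests on controlled topology and coarse geometry.
Corti\~nas and Tartaglia \cite{cortar} replaced these by the Chern
character to periodic cyclic homology $HP$. Their proof has two main
steps. In the first they compute equivariant $HP$, by way of the
homology of centralizers, a Serre spectral sequence and the cyclic
homology of groups, and deduce that the $HP$-assembly map is
injective. In the second they show that for finite groups the
complexified character is bijective in all degrees. This is done by
comparing it with the topological Chern character and applying Cuntz's
computation of $HP^{\rm top}(\cL^1)$.

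We dispense with both computations. Let $\tau$ be the character from
$KH$ with $\cL^1$-coefficients to ordinary cyclic homology $HC$. One
sees on a basis of Connes' complex that the $HC$-assembly map is
injective, so $\tau$ kills each element $x$ of the kernel of the
$KH$-assembly map. This is not yet enough, because $\tau$ loses
information; it is zero in negative degrees, for instance. But the
Bott isomorphism $\beta$ preserves that kernel, and therefore
\[
\tau(\beta^jx)=0\qquad\text{for all }j\in\Z.
\]
For formal reasons these equations force $x$ to vanish rationally,
once $\tau$ is known in \emph{degree zero} for finite groups. There it
takes an idempotent to its trace.

The construction of the character, the appeal to Maschke's theorem and
the reduction to $p=1$ follow \cite{cortar}. As in that paper, the
analysis comes from the work of Corti\~nas and Thom \cite{CT}.
Periodicity is not an additional input, since it already underlies the
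comparison theorem of \cite{CT} used in \cite{cortar}. The injectivity
of the $HC$-assembly map is due to L\"uck and Reich
\cite[Thm.~1.7]{LR}; we include a proof. It appears together with a
version of $\tau$ in \cite[\S4]{cortar2}, where Theorem
\ref{intro:thm} is taken as known. The isomorphism of Proposition
\ref{prop:phi} is modelled on the classical rational splitting of
complex $K$-theory, and has the same shape as L\"uck's equivariant
Chern character \cite{luch}. Our contribution is the observation that
periodicity reduces the theorem to $HC$ and to degree zero.

Section \ref{sec:hc} fixes the homology theories and treats the
$HC$-assembly map (Proposition \ref{prop:hc}). In Section
\ref{sec:trace} we recall $\beta$ (Proposition \ref{prop:bott}) and
compute $\tau$ in degree zero (Proposition \ref{prop:zero}). Theorem
\ref{intro:thm} and its corollary are deduced in Section
\ref{sec:main}.

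\begin{nota}
Algebras, linear categories and cyclic homology are over $\C$.
Algebras need not have a unit, and $\tilde A=A\oplus\C$ is the
unitization of $A$. An \emph{$\org$-spectrum} is a functor from $\org$
to spectra. Maps of $\org$-spectra may be zig-zags of natural
transformations whose backward arrows are objectwise equivalences.
Chain complexes are regarded as spectra by the Dold--Kan
correspondence. Locally convex algebras are complete, with jointly
continuous product, and $\hotimes$ is the completed projective tensor
product.
\end{nota}

\section{Assembly in cyclic homology}\label{sec:hc}

\subsection{Equivariant homology theories}\label{subsec:gen}

For an $\org$-spectrum $E$ and a $G$-simplicial set $X$, put
\[
H_*^G(X,E)=\pi_*\int^{G/H\in\org}X^H_+\wedge E(G/H).
\]
This is a $G$-homology theory, with $H^G_*(G/H,E)=\pi_*E(G/H)$
\cite{dl}. All our homology theories take disjoint unions to direct
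sums and commute with increasing unions. Induction over the skeleta
and the five lemma give the usual \emph{comparison principle}: a
transformation of $G$-homology theories which is bijective on $G/H$
for all $H\in\cF$ is bijective on all $(G,\cF)$-complexes.

The \emph{transport groupoid} $\cG(S)$ of a $G$-set $S$ has object set
$S$ and an arrow $g:s\to gs$ for each $g\in G$ and $s\in S$. Write
$R[\cG(S)]$ for its linearization over a unital algebra $R$. In
$R[\cG(G/H)]$ the trivial coset has endomorphism algebra $R[H]$, and
the inclusion $R[H]\subset R[\cG(G/H)]$ is an equivalence of
categories. For any algebra $A$, the theory $H^G_*(-,KH(A))$ is the
one defined by the $\org$-spectrum
\[
\bKH_A(G/H)=\hofi\bigl(KH(\tilde A[\cG(G/H)])\to
KH(\C[\cG(G/H)])\bigr).
\]
Thus $\pi_*\bKH_A(G/H)=KH_*(A[H])$, naturally in $A$.

By \cite{kh}, $KH$ satisfies excision, is matrix stable, commutes with
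finite products and filtered colimits, and vanishes on nilpotent
rings. By excision, an extension $0\to A'\to A\to A''\to0$ gives an
objectwise homotopy fibration $\bKH_{A'}\to\bKH_A\to\bKH_{A''}$.
Hence it gives a map of $\org$-spectra
\begin{equation}\label{boundary}
\partial:\bKH_{A''}\to\Sigma\bKH_{A'},
\end{equation}
which is an equivalence if $\bKH_A$ is objectwise contractible.

\subsection{Connes' complex of a transport groupoid}

The cyclic module of a linear category $\cC$ is given by
\[
C_n(\cC)=\bigoplus_{c_0,\dots,c_n}\hom(c_1,c_0)\otimes
\hom(c_2,c_1)\otimes\dots\otimes\hom(c_0,c_n).
\]
Connes' complex $C^\lambda(\cC)$ consists in degree $n$ of the
coinvariants of $C_n(\cC)$ for the signed rotation action of
$\Z/(n+1)$. Its homology is $HC_*(\cC)$ \cite[Ch.~2]{loday}.

For a $G$-set $S$ we abbreviate $C_n(S)=C_n(\C[\cG(S)])$, and
similarly $C^\lambda(S)$ and $HC_0(S)$. Let $H_*^G(-,HC)$ be the
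theory defined by $G/H\mapsto C^\lambda(G/H)$. The functor $C^\lambda$
takes disjoint unions of $G$-sets to direct sums, and each set of
simplices $X_q$ is a disjoint union of orbits. By Yoneda's lemma,
$H_*^G(X,HC)$ is therefore the homology of the total complex of
$[q]\mapsto C^\lambda(X_q)$.

\begin{prop}[{cf. \cite[Thm.~1.7]{LR}}]\label{prop:hc}
The assembly map
\[
H_*^G(\cE(G,\fin),HC)\to HC_*(\C[G])
\]
is injective.
\end{prop}

\begin{proof}
Let $D_n\subset C_n(pt)=\C[G^{n+1}]$ be spanned by the tuples
$(g_0,\dots,g_n)$ whose product has finite order. Faces and rotations
preserve the conjugacy class of the product. So the coinvariants of
the $D_n$ form a direct summand $D^\lambda$ of the complex
$C^\lambda(pt)$.

A closed string of $n+1$ arrows in $\cG(S)$ amounts to a tuple
$(g_0,\dots,g_n)$ together with a point of $S$ fixed by
$g_0\cdots g_n$. Hence for $X=\cE(G,\fin)$ and fixed $n$ we have an
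isomorphism of simplicial vector spaces
\[
C_n(X_\bullet)=\bigoplus_{(g_0,\dots,g_n)\in G^{n+1}}
\C[X_\bullet^{\,g_0\cdots g_n}].
\]
Now $X^g$ is contractible when $g$ has finite order, and empty when it
does not. Thus $X\to pt$ makes $C_n(X_\bullet)$ a resolution of $D_n$.
Taking $\Z/(n+1)$-coinvariants is exact over $\C$, so
$C_n^\lambda(X_\bullet)$ is a resolution of $D_n^\lambda$. Since the
double complex $C^\lambda(X_\bullet)$ lies in the first quadrant, the
assembly map is an isomorphism onto the summand $H_*(D^\lambda)$.
\end{proof}

\section{Bott periodicity and the operator trace}\label{sec:trace}

\subsection{The Bott isomorphism}

Nothing in this subsection is new. Periodicity is proved in
\cite[\S\S5--6]{CT}; we go through its construction to make plain that
it is natural on $\org$.

A \emph{diffeotopy} is a smooth homotopy of homomorphisms of locally
convex algebras. Let $\fK\subset\cL^1$ be the algebra of rapidly
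decreasing $\N\times\N$-matrices, and $e\in\fK$ the first diagonal
matrix unit. A functor is \emph{$\fK$-stable} if it inverts all the
maps $L\to L\hotimes\fK$, $l\mapsto l\otimes e$. Consider the smooth
cone and reduced Toeplitz extensions
\begin{equation}\label{exts}
0\to\C(0,1)\to\C(0,1]\to\C\to0,\qquad
0\to\fK\to\cT_0\to C_0^\infty(S^1)\to0.
\end{equation}
Here $\C(0,1]$ consists of the smooth functions on $[0,1]$ which
vanish at $0$ and whose derivatives all vanish at both endpoints, and
$C_0^\infty(S^1)$ of the smooth functions on the circle which vanish
at $1$. Both extensions have continuous linear sections.
Reparametrization shows that $\C(0,1]$ is diffeotopy equivalent to
$0$, and that $\C(0,1)\subset C_0^\infty(S^1)$ is a diffeotopy
equivalence. We quote three facts.

\begin{itemize}
\item[(a)] For every algebra $A$ and $n\in\Z$, the functor
$L\mapsto KH_n(A\otimes_\C(L\hotimes\cL^1))$ on locally convex
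algebras is diffeotopy invariant (\cite[Thm.~6.2.1]{CT}, building on
\cite{cuth}).
\item[(b)] $KH_0(\cL^1)\cong\Z$ and $KH_{-1}(\cL^1)=0$
(\cite[Thm.~6.2.1 and \S6.4]{CT}).
\item[(c)] A diffeotopy invariant, $\fK$-stable functor from locally
convex algebras to abelian groups which is half exact on extensions
with a continuous linear section vanishes on $\cT_0$ (Cuntz
\cite{cudoc}, \cite[\S8]{cuweyl}; see also \cite{friendly}).
\end{itemize}

\begin{prop}\label{prop:bott}
There is an equivalence of $\org$-spectra
$\beta:\bKH_{\cL^1}\weq\Sigma^2\bKH_{\cL^1}$.
\end{prop}

\begin{proof}
Put $E(L)=\bKH_{L\hotimes\cL^1}$. For each subgroup $H$ and each $n$,
the functor
\[
F(L)=\pi_nE(L)(G/H)=KH_n(\C[H]\otimes_\C(L\hotimes\cL^1))
\]
is half exact by excision and diffeotopy invariant by (a).

It is also $\fK$-stable, by the following standard argument. Let
$\iota:\cL^1\to\fK\hotimes\cL^1$ be $a\mapsto e\otimes a$, and let
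$\theta:\fK\hotimes\cL^1\to\cL^1(\ell^2\otimes\ell^2)\cong\cL^1$ be
the tensor product of operators. Then $\theta\iota$ is conjugation by
an isometry, so it induces the identity of every $F(L)$ by matrix
stability \cite[\S2.2]{friendly}. The maps $k\mapsto e\otimes k$ and
$k\mapsto k\otimes e$ from $\fK$ to $\fK\hotimes\fK$ are diffeotopic:
conjugate by $\frac12(1+\sigma)+\frac12\exp(i\pi t)(1-\sigma)$, where
$\sigma$ is the flip of $\ell^2\otimes\ell^2$. Tensoring them with
$\cL^1$ and composing with $1_\fK\otimes\theta$ gives $\iota\theta$
and $1_\fK\otimes\theta\iota$, respectively. So $\iota\theta$ induces
the identity of $F(L\hotimes\fK)$.

By (a) and (c), $E$ is now objectwise contractible on the middle terms
of \eqref{exts}. In view of \eqref{boundary}, every arrow in
\[
E(\C)\overset\partial\longrightarrow\Sigma E(\C(0,1))
\longrightarrow\Sigma E(C_0^\infty(S^1))
\overset\partial\longrightarrow\Sigma^2E(\fK)
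\longleftarrow\Sigma^2E(\C)
\]
is an equivalence of $\org$-spectra.
\end{proof}

\subsection{The character in degree zero}

The usual Chern character is a map of spectra $KH(\cC)\to HP(\cC)$,
natural in the linear category $\cC$, which extends the character on
$K$-theory \cite[\S8]{corel}. Composing it with the projection of the
periodic complex onto Connes' complex, we obtain a natural map
\[
ch:KH(\cC)\to C^\lambda(\cC).
\]
Apart from naturality, we use one property of $ch$. If $f$ is an
idempotent of a unital algebra $R$, then $ch$ sends $[f]\in KH_0(R)$
to the class of $f$ in $HC_0(R)=R/[R,R]$ \cite[\S8.3]{loday}.

Take $R=\widetilde{\cL^1}$, and extend the operator trace linearly to
$R$ by $\Tr(1)=0$. The extension is again a trace. Hence
\[
a_0g_0\otimes\dots\otimes a_ng_n\mapsto
\Tr(a_0\cdots a_n)\,g_0\otimes\dots\otimes g_n
\]
defines a chain map $\Tr:C^\lambda(R[\cG(S)])\to C^\lambda(S)$,
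natural in $S$. The composite
\[
\bKH_{\cL^1}(G/H)\to KH(R[\cG(G/H)])\overset{ch}\longrightarrow
C^\lambda(R[\cG(G/H)])\overset{\Tr}\longrightarrow C^\lambda(G/H)
\]
is a map of $\org$-spectra. From now on we write
\[
h_n(X)=H_n^G(X,KH(\cL^1))\otimes_\Z\C.
\]
Extending scalars in this composite and in Proposition
\ref{prop:bott}, we obtain transformations of $G$-homology theories
\[
\tau:h_n(X)\to H_n^G(X,HC),\qquad
\beta:h_n(X)\overset\cong\longrightarrow h_{n-2}(X).
\]
Both are defined for all $G$-simplicial sets $X$, including $X=pt$.

\begin{prop}\label{prop:zero}
Let $H\subset G$ be a finite subgroup. Then $h_n(G/H)=0$ for $n$ odd,
and $\tau:h_0(G/H)\to HC_0(G/H)$ is bijective.
\end{prop}

\begin{proof}
By Maschke's theorem $\C[H]\cong\prod_{i=1}^rM_{n_i}(\C)$. Thus
$\cL^1[H]\cong\prod_{i=1}^rM_{n_i}(\cL^1)$ and
$KH_n(\cL^1[H])\cong KH_n(\cL^1)^r$. By (b), $h_0(G/H)$ has dimension
$r$ and $h_{-1}(G/H)=0$. The remaining odd groups vanish by
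periodicity.

Choose a rank one idempotent $f_i\in M_{n_i}(\C)$ for each $i$. The
classes of $f_1,\dots,f_r$ are a basis of $HC_0(\C[H])=HC_0(G/H)$. As
$\Tr(e)=1$, the map $\tau$ sends the class of the idempotent
$e\otimes f_i\in\cL^1[H]$ to that of $f_i$. So $\tau$ is a surjection
between vector spaces of dimension $r$.
\end{proof}

\section{Rational injectivity with Schatten coefficients}
\label{sec:main}

Let $H^G_*(X,HC_0)$ be Bredon homology with coefficients in $HC_0$,
that is, the homology of the simplicial vector space
$[q]\mapsto HC_0(X_q)$. For a complex or pair of dimension $d$ it is
concentrated in degrees $0,\dots,d$. The projection of the nonnegative
complex $C^\lambda(S)$ onto its zeroth homology induces a
transformation of $G$-homology theories
\[
\rho:H_*^G(X,HC)\to H_*^G(X,HC_0).
\]

\begin{prop}\label{prop:phi}
For every $(G,\fin)$-complex $X$ and every $n\in\Z$, the map
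\[
\Phi:h_n(X)\to\bigoplus_{j\in\Z}H^G_{n-2j}(X,HC_0),\qquad
\Phi(x)=(\rho\tau\beta^jx)_{j\in\Z},
\]
is an isomorphism.
\end{prop}

\begin{proof}
Every class $x$, absolute or relative, comes from a finite-dimensional
skeleton, so only finitely many components of $\Phi(x)$ are nonzero.
Thus $\Phi$ is a well-defined transformation of $G$-homology theories.
By the comparison principle we may assume that $X=G/H$ with $H$
finite. If $n$ is odd, both sides vanish, the left one by Proposition
\ref{prop:zero}. If $n=2j$, the target reduces to its $j$th summand,
and $\Phi$ is the composite
\[
h_{2j}(G/H)\overset{\beta^j}\longrightarrow h_0(G/H)
\overset\tau\longrightarrow HC_0(G/H).
\]
This is bijective by the same proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:thm}]
Suppose first that $p=1$, and put $X=\cE(G,\fin)$. Since $\C$ is
faithfully flat over $\Q$, it is enough to prove that
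$h_n(X)\to h_n(pt)$ is injective. Let $x$ be in the kernel and let
$j\in\Z$. By naturality of $\beta$ and $\tau$ for the map $X\to pt$,
the class $\tau\beta^jx$ is in the kernel of the $HC$-assembly map. It
is therefore zero, by Proposition \ref{prop:hc}. Hence $\Phi(x)=0$,
and $x=0$ by Proposition \ref{prop:phi}.

Now let $0<p<q$. By H\"older's inequality, $(\cL^q)^N\subset\cL^p$ for
$N\ge q/p$. So $(\cL^q/\cL^p)[H]$ is nilpotent for every subgroup $H$,
and $\bKH_{\cL^p}\to\bKH_{\cL^q}$ is an equivalence. The assembly maps
for all values of $p$ are thus isomorphic to the one for $p=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:cor}]
We argue as in \cite[\S4]{cortar}. The ring $\cS$ satisfies excision
in $K$-theory, and $K(\cS[H])\to KH(\cS[H])$ is an equivalence for
every group $H$ \cite[Thms.~8.2.1 and 8.2.5, Rmk.~8.2.6]{CT}. So we
may replace $K$ by $KH$. We may then replace $\vcyc$ by $\fin$, since
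$\cE(G,\fin)\to\cE(G,\vcyc)$ induces an isomorphism on
$H_*^G(-,KH(A))$ for unital $A$ \cite[\S7]{bl}, and hence for all $A$
by excision. Finally $KH$ commutes with filtered colimits, so the
preceding proof shows that $\bKH_{\cL^1}\to\bKH_{\cS}$ is an
equivalence. The map of the corollary is thereby identified with that
of Theorem \ref{intro:thm}.
\end{proof}

\end{document}
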